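\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\Du}{\overline D}
\newcommand{\Dl}{\underline D}
\newcommand{\ic}{\mathbin{\square}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Smooth approximations of norms with uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a separable reflexive Banach space has a twice Fr\'echet
differentiable norm, then each of its equivalent norms is a limit, uniformly
on bounded sets, of uniformly convex $C^2$-smooth norms whose second
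derivative is bounded on the unit sphere. If the space has a $C^k$-smooth
norm, $2\le k\le\infty$, then the norms that are both $C^k$-smooth and
uniformly smooth are dense.
\end{abstract}

\maketitle

\section{Introduction}

Smooth norms on infinite-dimensional spaces are usually built as locally
finite combinations of simple pieces. This gives differentiability at each
point but, the sphere being non-compact, no estimate on the whole sphere.
Uniform estimates come from other tools, chiefly infimal convolution and
Asplund averaging. These work well for the first derivative, see \cite{dgz}.
Outside Hilbert space, however, second derivatives of convex functions are
not invertible, so the implicit function theorem does not carry higher
smoothness through an infimal convolution.

After partial results of Deville, Fonf and H\'ajek \cite{dfh1}, \cite{dfh2},
H\'ajek and Talponen \cite{ht} proved that on a separable Banach space with
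a $C^k$-smooth norm the $C^k$-smooth norms are dense. An asymptotic
refinement for spaces with a basis is in \cite{hr}, and non-separable results
are in \cite{bs}, \cite{hp} and \cite{st}. The theorem of \cite{ht} assumes
as much regularity as it returns, and the higher derivatives of its
approximants are only locally bounded. Local bounds are all that one can
have if the space contains $c_0$. Every other space with a $C^2$-smooth norm
is superreflexive, by a theorem of Fabian, Whitfield and Zizler \cite{fwz}.
For these spaces it is natural to ask whether higher smoothness can be
combined with uniform estimates.

Our main result, Theorem \ref{t:main}, does this for $k=2$ and also weakens
the hypothesis. It suffices that the separable reflexive space have a twice
Fr\'echet differentiable norm; the second derivative need not be continuous
or locally bounded. Every equivalent norm is then within $\vep$ of a
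uniformly convex $C^2$-smooth norm whose second derivative is $O(1/\vep)$ on
the sphere. This order is optimal. In this generality we know of no earlier
proof that even one $C^2$-smooth norm exists, nor that a superreflexive space
with a $C^2$-smooth norm has a uniformly convex one. For all $k\ge2$,
Theorem \ref{t:k} makes the $C^k$-smooth approximants uniformly smooth.
Remark \ref{r:end} lists what we have not settled.

The new ingredient is Lemma \ref{l:key}, where a locally finite maximum is
formed in the dual space. It creates no corners in $X$, and it halves the
interval in which the second derivative is confined, up to forms of finite
rank. Iteration and one convolution then make the second derivative
continuous. Absorbing an error by the distance to a finite-dimensional
subspace is the method of \cite{dfh1} and \cite{ht}. We also use the gluing
of convex functions by smooth maxima, as in \cite{az}, and the fact that
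infimal convolutions and convex envelopes preserve upper bounds on second
differences, as in \cite{ce}. The passage from pointwise to uniform
smoothness in reflexive spaces is known, see \cite{dgz2}, and convolution
along a sequence of directions goes back to \cite{fwz}.

\subsection{Preliminaries}

Spaces are real, derivatives are Fr\'echet derivatives, and smoothness of a
norm refers to non-zero points. A \emph{form} is a continuous
\emph{non-negative} quadratic form $Q(h)=Q(h,h)$. The letter $F$ always
denotes a form of finite rank, that is, a finite sum of squares of
functionals. Let $\mathcal W$ be the space of even $2$-homogeneous functions
on $X$ that are bounded on $B_X$, with the supremum norm over $B_X$. Put
\[
\Delta f(x;h)=\frac{f(x+h)+f(x-h)}2-f(x),\qquad
\Du f(x;h)=\limsup_{t\to0}\frac{\Delta f(x;th)}{t^2},
\]
and define $\Dl f$ with $\liminf$. For $w\in\mathcal W$ we write
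$\Delta f\le w$ on $U$ if $\Delta f(x;h)\le w(h)$ whenever
$[x-h,x+h]\subset U$. If no set is mentioned, $U=X$. The following standard
facts will be used without comment.

\begin{enumerate}
\item Let $f,c$ be continuous on an open set. By Schwarz's theorem on the
symmetric second derivative, $\Du f(\cdot\,;h)\le c$ if and only if
$\frac12\partial_h^2f\le c$ as distributions on each line parallel to $h$.
Hence this inequality survives locally uniform limits, and
$\Du f(x;\cdot)\le w$ for all $x\in U$ is equivalent to $\Delta f\le w$ on
$U$. The same applies to lower bounds for $\Dl f$.
\item If $f$ is continuous and convex and $\Delta f\le w\in\mathcal W$ on an
open convex set, then $f'$ exists and is Lipschitz there, and
$f(x+h)\le f(x)+f'(x)h+w(h)$.
\item If $(f\ic g)(x)=\inf_y\,(f(y)+g(x-y))$ is attained at $y$, then
$\Delta(f\ic g)(x;h)$ is at most $\Delta f(y;h)$ and at most
$\Delta g(x-y;h)$.
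\end{enumerate}

A continuous convex function $f$ on $X$ is called \emph{uniformly convex} if,
for each $t>1$, $\Delta f(x;h)$ is bounded away from zero for $\|x\|\le t$,
$1/t\le\|h\|\le t$. If a lower semicontinuous convex function is added to
such an $f$, every bounded minimizing sequence of the sum converges.

Finally, let $f$ be the square of an equivalent norm, $K$ a compact set and
$\delta>0$. Intersecting the kernels of finitely many norming functionals
gives a closed subspace $Y$ of finite codimension such that
$f^Y=\inf_{y\in Y}f(\cdot+y)$ satisfies $f^Y\ge f-\delta$ on $K$. Since
$f^Y(x)\ge2f^Y(x+h)-f(x+2h)$, convexity gives
\begin{equation}\label{e:tail}
f(x)-f^Y(x)\le2\Delta f(x+h;h)+2\delta\le2\Delta f(x;2h)+2\delta
\quad\text{if }x+h\in K.
\end{equation}

\section{Results}
\subsection{Preparations}

In this subsection $X$ is separable and reflexive and has an equivalent twice
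differentiable norm $|\cdot|$. We fix finite-dimensional subspaces
$E_1\subset E_2\subset\cdots$ with dense union. The first two lemmas are
versions of familiar facts.

\begin{lemma}\label{l:mink}
Let $\psi$ be even, convex, Lipschitz and differentiable on an open ball
centred at $0$, with $\psi(0)=0$. Suppose that $\{\psi\le1\}$ lies in a
smaller concentric ball, and let $\mu$ be its Minkowski functional. For
$\mu(x)=1$ put $\ell=\psi'(x)/(\psi'(x)x)$. Then
$\|\ell\|\le\operatorname{Lip}\psi$ and, for $h$ in a neighbourhood of $0$
independent of $x$,
\begin{equation}\label{e:mink}
\mu(x+h)\le(1+\ell(h))
\Bigl(1+2\Delta\psi\Bigl(x;\frac{h-\ell(h)x}{1+\ell(h)}\Bigr)\Bigr).
\end{equation}
If $\psi$ is $C^k$-smooth, so is $\mu$. If $\psi$ is the restriction of a
uniformly convex function, then $\mu$ is a uniformly convex norm.
\end{lemma}

\begin{proof}
Convexity gives $\psi'(x)x\ge1$ and $\mu\le\max(1,\psi)$. For $z\in\ker\ell$
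we have $\psi(x\pm z)\ge1$, so $\mu(x+z)\le1+2\Delta\psi(x;z)$. Now
\eqref{e:mink} follows by homogeneity. Smoothness follows from the implicit
function theorem applied to $\psi(x/\mu)=1$. If $\mu(x\pm h)\le1$, then
$\psi(x)\le1-\Delta\psi(x;h)$. As $\psi$ is Lipschitz, this proves the last
assertion.
\end{proof}

\begin{lemma}\label{l:max}
Let $a,a_1,a_2,\dots$ be continuous functions on a Banach space $Z$ and let
$\delta_n>0$. Suppose that for every $z\in Z$
\begin{equation}\label{e:cover}
a_n(z)>a(z)+2\delta_n\ \text{ for some }n,\qquad
\limsup_{n\to\infty,\ z'\to z}a_n(z')\le a(z).
\end{equation}
Put $\Phi=\sup_\pi\sum_n(\pi_na_n-\delta_n\pi_n^2)$, where $\pi$ runs over
the finitely supported probability vectors. Then $a<\Phi\le\sup_na_n$, and
the supremum at $z$ is attained at $\omega(z)$ for some continuous functions
$\omega_n$. Each point has a neighbourhood $U$ and a finite set $J$ such that
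on $U$ we have $\omega_n=0$ for $n\notin J$ and $a_n>a$ for $n\in J$.
Moreover, for $z,z'\in U$, $c\in\R$ and $b_n=a_n(z')-a_n(z)$,
\begin{equation}\label{e:max}
0\le\Phi(z')-\Phi(z)-\sum_{n\in J}\omega_n(z)b_n
\le\sum_{n\in J}\frac{(b_n-c)^2}{4\delta_n}.
\end{equation}
\end{lemma}

\begin{proof}
The sum $\sum_n(a_n(z)-t)_+/(2\delta_n)$ is locally finite on
$\{(z,t):t>a(z)\}$. It exceeds $1$ for $t$ close to $a(z)$, and it decreases
strictly in $t$ until it vanishes. So it equals $1$ at a unique
$t(z)>a(z)$, which depends continuously on $z$. Put
$\omega_n=(a_n-t)_+/(2\delta_n)$ and, near $z_0$, put
$J=\{n:a_n(z_0)\ge t(z_0)\}$. We have $a_n-2\delta_n\omega_n\le t$, with
equality when $\omega_n>0$. Hence, for every $\pi$,
\[
\sum(\pi_na_n-\delta_n\pi_n^2)\le
\sum(\omega_na_n-\delta_n\omega_n^2)-\sum\delta_n(\pi_n-\omega_n)^2 .
\]
Thus $\omega$ is optimal. The left inequality in \eqref{e:max} follows by
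testing $\Phi(z')$ with $\omega(z)$. For $\pi=\omega(z')$ the last display
bounds the middle term of \eqref{e:max} by
$\sum_J\bigl((\pi_n-\omega_n)(b_n-c)-\delta_n(\pi_n-\omega_n)^2\bigr)$,
which gives the right inequality.
\end{proof}

If the $a_n$, $n\in J$, are differentiable on $U$, then \eqref{e:max} shows
that $\Phi'=\sum\omega_na_n'$, that $\Dl\Phi\ge\sum\omega_n\Dl a_n$, and that
for every $\xi\in Z^*$
\begin{equation}\label{e:max2}
\Du\Phi(z;h)\le\sum_{n\in J}\omega_n(z)\Du a_n(z;h)
+\sum_{n\in J}\frac{(a_n'(z)h-\xi(h))^2}{4\delta_n}.
\end{equation}

The next lemma is the only place in this subsection where the norm
$|\cdot|$ is used.

\begin{lemma}\label{l:N}
Let $\kappa=1/100$. There are an equivalent norm $\|\cdot\|$, a continuous
convex function $N$ on $X$ and $M\ge1$ such that, with $R=\|\cdot\|^2$:
\begin{enumerate}
\item $R$ is uniformly convex, $N\ge R$, $\Delta R\le MR$ and
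$\Delta N\le MR$;
\item every point has a neighbourhood on which $\Delta N\le F+Q+\kappa R$
for some forms $F$ and $Q\le MR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=|\cdot|^2+P$, where $P$ is a form vanishing only at $0$. For
$y\ne0$ there is a form $P_y$ with $\Delta\phi(y;h)=P_y(h)+o(|h|^2)$. On the
unit ball $P_y$ is the uniform limit of the functions
$n^2\Delta\phi(y;\cdot/n)$, which depend continuously on $y$. Hence
$\{P_y:y\neq0\}$ is separable.

For $\xi\in X^*$ let $y(\xi)$ be the unique minimizer of $\phi-\xi$. The sets
\[
G_m=\{\xi:\ (\phi-\xi)(y(\xi)+h)\le\min(\phi-\xi)+m|h|^2\text{ for all }h\}
\]
cover $X^*$. They are closed: if $\xi_n\in G_m$ and $\xi_n\to\xi$, then by
weak lower semicontinuity a weak cluster point of $(y(\xi_n))$ satisfies the
inequality for $\xi$, and $h=0$ shows that this point is $y(\xi)$. By Baire's
theorem some $G_m$ contains a closed ball $B(\xi_0,\rho)\not\ni0$. The
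infimum in $\psi_0=(\phi-\xi_0)\ic\rho|\cdot|$ is always attained at some
$y=y(\xi)\ne0$ with $\xi$ in this ball. For that $y$,
\[
\Delta\psi_0(x;h)\le\Delta\phi(y;h)\le m|h|^2,\qquad P_y\le m|\cdot|^2 .
\]
The function $\psi(x)=\psi_0(x)+\psi_0(-x)-2\psi_0(0)$ is Lipschitz and tends
to infinity with $|x|$. Let $\mu$ be given by Lemma \ref{l:mink} and put
$f=\mu^2$. Squaring \eqref{e:mink} gives $\Delta f\le Cf$ and, for
$\mu(x)=1$,
\[
\Delta f(x;h)\le\ell(h)^2+4(P_y+P_{y'})(h-\ell(h)x)+o(|h|^2),
\]
where $y,y'$ correspond to $x,-x$. The forms on the right make up a bounded
separable set. Let $(Q_n)$ be a dense sequence in it.

Since $\mu$ is uniformly smooth, $X$ has an equivalent uniformly convex norm
$\nu$ by Enflo's theorem \cite{en}. The functions $\nu^2\ic nf$ are squares
of norms and tend to $\nu^2$ uniformly on bounded sets. So
$R=c\sum_n2^{-n}(\nu^2\ic nf)$ is uniformly convex and $\Delta R\le M_0R$ for
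some $M_0$. We choose $c>0$ so that $f\ge2R$.

Put $\sigma=\kappa/(9M_0)$ and $\delta_j=1/j$. Choose $Y_j$ as in
\eqref{e:tail} for $K=E_j\cap jB_X$ and $\delta_j$. For $n\le j$ let
\[
a_{n,j}(x)=f^{Y_j}(x)+8\min_{y\in E_j}(Q_n+\sigma R)(x-y)+5\delta_j .
\]
If $x\ne0$, then by homogeneity there is $n$ with
$\Delta f(x;h)\le(Q_n+\sigma R)(h)$ for all small $h$. The minimizers $y$
tend to $x$ as $j\to\infty$, so \eqref{e:tail} gives
$a_{n,j}(x)>f(x)+2\delta_j$ for large $j$. This also holds at $x=0$. Moreover
$a_{n,j}\le f+C\dist(\cdot,E_j)^2+5\delta_j$. Thus Lemma \ref{l:max}, with
$a=f$, yields a continuous convex function $\Phi\ge f$.

We have $\Delta f^{Y_j}\le C\dist(\cdot,Y_j)^2\le F_j$ for some $F_j$, so
$\Delta a_{n,j}\le F_j+8Q_n+8\sigma M_0R$. The weights and the derivatives in
\eqref{e:max2} are continuous. Therefore near each point
$\Delta\Phi\le F+Q+\kappa R$, where $Q$ is a convex combination of the forms
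$8Q_n$. Put $N=\Phi\ic2R$. Then $N\ge2R\ic2R=R$ and $\Delta N\le2M_0R$. By
uniform convexity the minimizer in the definition of $N(x)$ depends
continuously on $x$, so $N$ inherits the local bounds of $\Phi$. It remains
to take $M$ large.
\end{proof}

We fix $\|\cdot\|$, $R$, $N$ and $M$ as in Lemma \ref{l:N}.

\begin{definition}
A continuous convex function $g$ is \emph{$\vep$-pinched at $x$ by a form
$S$} if, for some forms $F$ and $Q\le22M\vep R$,
\[
S\le\Delta g\le S+F+Q+\vep R\quad\text{on a neighbourhood of }x.
\]
\end{definition}

Note that no bound is imposed on $F$.

\begin{lemma}\label{l:key}
Let $e$ be continuous and convex on an open convex neighbourhood $W$ of
$x_0$. Suppose that $\Delta e\le F+Q+\vep R$ on $W$, where $Q\le22M\vep R$.
Then there is an open neighbourhood $V\subset W$ of $x_0$ such that for every
$\eta>0$ there is a continuous convex function $g$ on $V$ with the following
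properties.
\begin{enumerate}
\item[(a)] $|g-e|\le\eta$ on $V$.
\item[(b)] If $w\in\mathcal W$ and $\Delta e\le w$ on $W$, then
$\Delta g\le w+9200M\vep R$ on $V$.
\item[(c)] Each point of $V$ has a neighbourhood on which
$S\le\Delta g\le S+F'+Q'+\frac\vep4R$, for some forms $F'$,
$S\le242M\vep R$ and $Q'\le11M\vep R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The construction.} Assume that $x_0=0$. Consider the norm
$\nu=(Q+\vep R)^{1/2}$. Choose $B=\{\nu\le\rho\}$ with $3B\subset W$, and put
$V=\{\nu<\rho/2\}$. Let
\[
v=\tau\Bigl(Q+\frac{\kappa\vep}MR\Bigr),\qquad e_1=e+v,\qquad e_2=e+2v,
\]
where $0<\tau\le1$ and $v\le\eta/4$ on $B$. Then
$\Delta v\le\tau(Q+\kappa\vep R)$ and $\Delta e_1\le F+2\nu^2$ on $W$. As $v$
is uniformly convex, there is $0<s<\eta/38$ with this property:
\begin{itemize}
\item[$(*)$] if $\varphi-v$ is convex on a convex subset of $B$, then any two
points at which $\varphi\le\inf\varphi+200s$ are at $\nu$-distance less than
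$\rho/4$.
\end{itemize}
Let $(y_j)$ be dense in $B$, and let $\delta_j=s/j$. Since $F$ has finite
rank, there is a finite set $\Lambda\subset\{\nu\le1\}$ such that every $h$
with $\nu(h)\le1$ satisfies $F(h-z)\le1$ for some $z\in\Lambda$. The set
$K_j=\{y_1,\dots,y_j\}+[0,2\rho]\Lambda\subset3B$ is compact. Choose a closed
subspace $Y_j$ of finite codimension such that $|e_1'(y)z|\le\delta_j$ for
$y\in K_j$ and $z\in Y_j\cap2B$. Define the convex lower semicontinuous
function
\[
f_j(x)=\min\{e_1(z):z\in B\cap(x+Y_j)\},\qquad x\in B.
\]
Then
\begin{equation}\label{e:tangent}
e_1(y)+e_1'(y)(x-y)-\delta_j\le f_j(x)\le e_1(x),\qquad x\in B,\ y\in K_j.
\end{equation}
Given $x\in B$, put $t=\nu(x-y_j)$ and choose $y\in y_j+t\Lambda$ with
$F(x-y)\le t^2$. As $\nu(x-y)\le2t$, we obtain
\begin{equation}\label{e:sandwich}
e_1(x)\le f_j(x)+\delta_j+9\nu(x-y_j)^2 .
\end{equation}

Let $u(x)=Q(x)+\vep r^2N(x/r)$, with $r>0$ so small that $u(0)<s$. Then
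$u\ge\nu^2$ and $\Delta u\le LR$, where $L=23M\vep$. Let $\theta(t)$ equal
$5(t-s)_+^2/s$ for $t\le2s$ and $10t-15s$ for $t\ge2s$. This function is
convex, $\theta(t)\ge10t-15s$, and $\theta'$ is $(10/s)$-Lipschitz with
values in $[0,10]$. On $B$ put
\[
\varphi_j(x)=f_j(x)+v(x)+\theta(u(x-y_j))-3\delta_j .
\]
By \eqref{e:sandwich},
\begin{equation}\label{e:below}
\varphi_j(x)\ge e_2(x)+u(x-y_j)-19s .
\end{equation}

For $\xi\in X^*$ let $a_j(\xi)=\max_B(\xi-\varphi_j)$ and
$a(\xi)=\max_B(\xi-e_2)$. These functions are convex and equi-Lipschitz. The
maximizer $x_j(\xi)$ for $a_j$ is unique and continuous in $\xi$, so
$a_j'(\xi)=x_j(\xi)$. We check \eqref{e:cover}. If $x$ is the maximizer for
$a(\xi)$, there is $j$ with $u(x-y_j)<s$, and then
$a_j(\xi)\ge a(\xi)+3\delta_j$. Next, suppose that $x_j(\xi)\to z$ weakly
along a subsequence. By \eqref{e:tangent} and the density of $(y_i)$, along
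this subsequence
\[
\liminf\varphi_j(x_j(\xi))\ge
\sup_i\bigl(e_1(y_i)+e_1'(y_i)(z-y_i)\bigr)+v(z)=e_2(z).
\]
As $B$ is weakly compact, $\limsup_ja_j(\xi)\le a(\xi)$.

So Lemma \ref{l:max} gives a differentiable convex function $\Phi$ on $X^*$,
and $a\le\Phi\le a+19s$ by \eqref{e:below}. Define
\[
g(x)=\sup_{\xi\in X^*}\,(\xi(x)-\Phi(\xi)).
\]
Then $e_2-19s\le g\le e_2$ on $B$, which proves (a).

\emph{Proof of \textup{(b)}.} Let $x\in V$ and $\xi\in\partial g(x)$. Write
$x_j=x_j(\xi)$ and $\omega_j=\omega_j(\xi)$. Then
$x=\Phi'(\xi)=\sum\omega_jx_j$. By the definition of $\Phi$,
\[
g\Bigl(\sum\omega_jz_j\Bigr)\le
\sum\bigl(\omega_j\varphi_j(z_j)+\delta_j\omega_j^2\bigr)
\quad\text{for all }z_j\in B,
\]
with equality for $z_j=x_j$.

Consider any $j$ with $a_j(\xi)>a(\xi)$; this includes all $j$ with
$\omega_j>0$. By \eqref{e:below}, $u(x_j-y_j)\le19s$ and $x_j$ minimizes
$e_2-\xi$ on $B$ up to $19s$. So does $x$, since
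$\xi(x)-e_2(x)\ge\Phi(\xi)-19s$. By \eqref{e:sandwich},
$e_1(x_j)\le f_j(x_j)+172s$. Two applications of $(*)$ now show that both
$x_j$ and the minimizer $\bar x_j$ defining $f_j(x_j)$ are interior points of
$B$. Consequently
\begin{equation}\label{e:split}
\Du g(x;h)\le\sum\omega_jt_j^2\,\Du\varphi_j(x_j;h)
\quad\text{whenever }\sum\omega_jt_j=1,
\end{equation}
and, writing $z=x_j-y_j$,
\begin{equation}\label{e:piece}
\begin{split}
\Du\varphi_j(x_j;h)\le{}&\inf_{y\in Y_j}\Du e_1(\bar x_j;h+y)
+\tau(Q+\kappa\vep R)(h)\\
&+\theta'(u(z))\Du u(z;h)+\tfrac5s(u'(z)h)^2 .
\end{split}
\end{equation}
From $0\le u(z)+tu'(z)h+t^2LR(h)$ for all $t$ we get
$(u'(z)h)^2\le76sLR(h)$. So the second line of \eqref{e:piece} is at most
$390LR(h)$, and the first is at most $w(h)+2LR(h)$. Taking $t_j=1$ in
\eqref{e:split} proves (b). In particular, $\xi=g'(x)$ is continuous in $x$.

\emph{Proof of \textup{(c)}.} Fix $x^0\in V$, and let $J$ be the finite set
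of Lemma \ref{l:max} at $g'(x^0)$. We consider $x$ near $x^0$ and $j\in J$,
and mark values at $x^0$ by a superscript $0$. The numbers
\[
\lambda_j=\tau+\theta'(u(x_j-y_j)),\qquad
\lambda=\Bigl(\sum_{j\in J}\omega_j/\lambda_j\Bigr)^{-1}
\]
lie in $[\tau,11]$ and are continuous in $x$.

The first term in \eqref{e:piece} is at most $C\dist(h,Y_j)^2$, so it is
dominated by a fixed form of finite rank. For $x$ near $x^0$ the last term is
at most $\frac{10}s(u'(z^0)h)^2+\tau\kappa\vep R(h)$. Lemma \ref{l:N}(2) at
$z^0/r$ therefore gives fixed forms $F_j$ and $Q_j\le MR$ with
\[
\Du\varphi_j(x_j;\cdot)\le F_j+\lambda_j(Q+\vep Q_j+2\kappa\vep R).
\]
Use \eqref{e:split} with $t_j=\lambda/\lambda_j$. The weights
$\pi_j=\omega_jt_j^2\lambda_j$ are continuous and sum to $\lambda\le11$. So
near $x^0$
\begin{equation}\label{e:upper}
\Delta g\le F''+\lambda^0Q+Q'+23\kappa\vep R,\qquad
Q'=\vep\sum\pi_j^0Q_j\le11M\vep R .
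\end{equation}

We turn to the lower bound. In $\varphi_j$ replace $\theta$ by its tangent at
$u(x_j-y_j)$, and subtract $\lambda_jQ(\cdot-x_j)$. The resulting function is
still convex. It differs from $\varphi_j$ by $O(\|\cdot-x_j\|^2)$, so it has
the subgradient $\xi$ at $x_j$. Since $\theta$ lies above its tangent,
\begin{equation}\label{e:minor}
\varphi_j(x_j+z)\ge\varphi_j(x_j)+\xi(z)+\lambda_jQ(z),\qquad x_j+z\in B.
\end{equation}
Let $\Pi$ be a $Q$-orthogonal projection onto the span of the $x_j^0$,
$j\in J$, and put $Q_0(h)=Q(h-\Pi h)$. Then $Q-Q_0$ is a form of finite rank.
Fix $h$ and let $\zeta=2Q(h-\Pi h,\cdot)$. Then $\zeta(x_j^0)=0$,
$\zeta(h)=2Q_0(h)$ and $\zeta^2\le4Q_0(h)Q$. By \eqref{e:minor},
\[
0\le a_j(\xi+t\zeta)-a_j(\xi)-t\zeta(x_j)\le t^2Q_0(h)/\lambda_j .
\]
Hence \eqref{e:max}, with $c=0$, gives
\[
\Phi(\xi+t\zeta)\le\Phi(\xi)+t\zeta(x)+\frac{t^2Q_0(h)}{\tilde\lambda}+o(t^2),
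\qquad
\frac1{\tilde\lambda}=\frac1\lambda+\sum_{j\in J}\frac{Q(x_j-x_j^0)}{\delta_j}.
\]
Testing the definition of $g(x+th)$ with $\xi+\tilde\lambda t\zeta$, we find
\[
g(x+th)\ge g(x)+t\xi(h)+\tilde\lambda t^2Q_0(h)+o(t^2).
\]
Now $\tilde\lambda\to\lambda^0$ as $x\to x^0$. Choose $0<\lambda'<\lambda^0$
with $(\lambda^0-\lambda')Q\le\kappa\vep R$, and put $S=\lambda'Q_0\le11Q$.
Then $\Delta g\ge S$ near $x^0$. Together with \eqref{e:upper} and
$24\kappa<1/4$, this proves (c).
\end{proof}

Because $V$ does not depend on $\eta$, the local approximants can be glued at
an arbitrarily small cost in the second derivative. Put $K=10^4M$.

\begin{lemma}\label{l:glue}
Let $A,w\colon X\to\mathcal W$ be continuous. Let $g\colon X\to\R$ be
$\vep$-pinched at every $x$ by the form $A(x)$, and let
$\Du g(x;\cdot)\le w(x)$. For every $\eta>0$ there are a continuous convex
function $\hat g$ and a continuous map $\hat A\colon X\to\mathcal W$ such
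that, for every $x$, $\hat g$ is $(\vep/2)$-pinched at $x$ by $\hat A(x)$ and
\[
|\hat g-g|\le\eta(1+R),\qquad\|\hat A(x)-A(x)\|<K\vep,\qquad
\Du\hat g(x;\cdot)\le w(x)+K\vep R .
\]
\end{lemma}

\begin{proof}
Put $a=g+\tau R$, where $0<\tau\le\eta$ and $\tau M\le\vep/16$. For $x\in X$
let $\ell_x$ be the affine function tangent to $a$ at $x$. Apply Lemma
\ref{l:key} to $g-A(x)$ on a ball about $x$ on which $A$ and $w$ oscillate by
at most $\vep$. Shrink the resulting neighbourhood to an open ball $V_x$ of
radius $2r_x$ about $x$ on which $\|\ell_x'-a'\|\le1$. By uniform convexity
there is $0<c_x\le1$ with $\{a-\ell_x\le4c_x\}\subset B(x,r_x)$. Countably
many of the open sets $\{a-\ell_x<c_x\}$, say for $x=x_n$, cover $X$. We
index the associated objects by $n$.

Choose $0<\theta_n<1$ with $4\theta_n\le\eta$, $\theta_n\|A(x_n)\|\le\vep$
and $\sum\theta_n/c_n\le\vep/32$. Let $g_n$ be $A(x_n)$ plus the function of
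Lemma \ref{l:key}, taken so close to $g$ that $|g_n-g|\le\theta_nc_n$ on
$V_n$ and $\|g_n'-g'\|\le\theta_n$ on $B(x_n,r_n)$. The latter is possible
because $g_n$ is convex and $g'$ is Lipschitz on $V_n$. On $V_n$ put
\[
k_n=(1-\theta_n)(g_n+\tau R)+\theta_n(\ell_n+3c_n),
\]
so that $k_n-a=\theta_n(\ell_n-a+3c_n)+(1-\theta_n)(g_n-g)$. Then $k_n\le a$
outside $B(x_n,r_n)$, and $\|k_n'-a'\|\le2\theta_n$ on this ball. Let
$a_n=\max(k_n,a)$ on $V_n$ and $a_n=a$ elsewhere, and let
$\delta_n=\theta_nc_n/2$. The $a_n$ are continuous, $a_n\le a+4\theta_n$, and
$a_n>a+2\delta_n$ on $\{a-\ell_n<c_n\}$. Let $\hat g=\Phi$ be given by Lemma
\ref{l:max}. Then $|\hat g-g|\le\eta(1+R)$.

Near a given point $x^0$ we have $a_n=k_n$ for $n\in J$. Using \eqref{e:max2}
with $\xi=a'(x)$, we get
\[
\sum\omega_n\Dl k_n\le\Dl\hat g\le\Du\hat g
\le\sum\omega_n\Du k_n+\frac\vep{16}R .
\]
Thus $\hat g$ is convex, and the bound by $w+K\vep R$ follows from Lemma
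\ref{l:key}(b). By Lemma \ref{l:key}(c), near $x^0$ we have
$S_n\le\Delta k_n\le S_n+F_n+Q_n+\frac5{16}\vep R$ for $n\in J$, where
$Q_n\le11M\vep R$ and $\|S_n-A(x^0)\|\le244M\vep$. The $\omega_n$ are
continuous. So for small $\gamma>0$ the function $\hat g$ is
$(\vep/2)$-pinched at $x^0$ by $(1-\gamma)\sum\omega_n(x^0)S_n$.

Let $\mathcal S(x)$ be the set of forms $S$ with $\|S-A(x)\|<K\vep$ by which
$\hat g$ is $(\vep/2)$-pinched at $x$. We have shown that it is non-empty. It
is convex, and each of its elements belongs to $\mathcal S(y)$ for all $y$
near $x$. A continuous partition of unity yields a continuous selection
$\hat A$.
\end{proof}

\begin{lemma}\label{l:conv}
Let $g\colon X\to\R$ be continuous and convex, with $\Delta g\le LR$. Suppose
that for every $\vep>0$ each point has a neighbourhood on which
\begin{equation}\label{e:pinch}
S-\vep R\le\Delta g\le S+F+\vep R
\end{equation}
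for some forms $S,F$. Then $g$ is a uniform limit of convex $C^2$-smooth
functions $G$ with $\Delta G\le LR$.
\end{lemma}

\begin{proof}
Let $(e_i)$ have dense span $E$, with $\sum\|e_i\|$ small. Let $t_i$ be
independent random variables with a smooth even density supported in
$[-1,1]$, and put $G(x)=\mathbb E\,g(x+\sum t_ie_i)$. Then $G$ is convex,
$\Delta G\le LR$ and $|G-g|\le L(\sum\|e_i\|)^2$. The random vector ranges in
a compact set. Splitting this set into finitely many small Borel pieces and
averaging, we see that $G$ also has property \eqref{e:pinch}.

Differentiating the densities shows that $H(x)h=\frac12\partial_hG'(x)$
exists and is continuous in $x$ for $h\in E$. Since $G'$ is Lipschitz, this
extends to all $h\in X$. So $2H(x)$ is the G\^ateaux derivative of $G'$, and
it is symmetric. It remains to show that $H$ is norm continuous.

Fix $x^0$ and $0<\vep<1$, and take $S,F$ as in \eqref{e:pinch} for $G$. For
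$x$ near $x^0$ the symmetric bilinear map $T_x=H(x)-S$ satisfies
$-\vep R\le T_x\le F+\vep R$ and $T_x\le LR$ on the diagonal. There is a
finite set $\Lambda\subset B_X$ such that each $h\in B_X$ equals $h_0+z$ with
$h_0\in\Lambda$ and $F(z)\le\vep$. Then $|T_x(z)|\le5\vep$. From
$T_x(z\pm\sqrt\vep h_0)\ge-9\vep$ we get
$2|T_x(h_0,z)|\le(L+14)\sqrt\vep$. Thus
$|T_x(h)-T_x(h_0)|\le(L+19)\sqrt\vep$. As $T_x(h_0)$ is continuous in $x$,
\[
\limsup_{x\to x^0}\ \sup_{h\in B_X}|T_x(h)-T_{x^0}(h)|\le2(L+19)\sqrt\vep .
\]
Since $T_x-T_{x^0}=H(x)-H(x^0)$ and $\vep$ is arbitrary, polarization
completes the proof.
\end{proof}

\begin{proposition}\label{p:convex}
Let $f\colon X\to\R$ be continuous and convex, with $\Delta f\le LR$, $L>0$.
For every $\eta>0$ there is a convex $C^2$-smooth function $G$ with
$|G-f|\le\eta(1+R)$ and $\Delta G\le3KLR$.
\end{proposition}

\begin{proof}
Put $\vep_m=2^{-m}L$, $g_0=f$, $A_0=0$ and $w_0=LR$. Given $g_m,A_m,w_m$,
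Lemma \ref{l:glue} with $\vep_m$ and $2^{-m-2}\eta$ yields $g_{m+1}$ and
$A_{m+1}$. Combining the local upper bounds for $g_{m+1}$ by a locally finite
partition of unity, we obtain
\[
\Du g_{m+1}(x;\cdot)\le A_{m+1}(x)+F_{m+1}(x)+24M\vep_{m+1}R .
\]
Here $F_{m+1}\colon X\to\mathcal W$ is continuous and is locally dominated by
a fixed form of finite rank. Let $w_{m+1}(x)$ be the minimum of the
right-hand side and $w_m(x)+K\vep_mR$, and continue.

The $g_m$ converge uniformly on bounded sets to a convex function $g$ with
$|g-f|\le\frac\eta2(1+R)$. For $n\ge m\ge1$ we have
$\Delta g_n\le(1+2K)LR$ and
\[
A_m(x)-2K\vep_mR\le\Dl g_n(x;\cdot)\le\Du g_n(x;\cdot)
\le A_m(x)+F_m(x)+3K\vep_mR .
\]
These inequalities pass to $g$. As $m$ is arbitrary, Lemma \ref{l:conv}
applies.
\end{proof}

\subsection{Approximation of norms with uniform estimates}

We can now prove the main result.

\begin{theorem}\label{t:main}
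Let $X$ be a separable reflexive Banach space with an equivalent twice
Fr\'echet differentiable norm, and let $p$ be any equivalent norm on $X$.
There is $C$ such that for every $0<\vep<1$ there is a uniformly convex
$C^2$-smooth norm $q$ with
\[
(1-\vep)p\le q\le(1+\vep)p,\qquad\sup_{q(x)=1}\|q''(x)\|\le C/\vep .
\]
\end{theorem}

\begin{proof}
It suffices to treat small $\vep$. Constants below do not depend on $\vep$.
The function $f=p^2\ic\vep^{-1}R$ satisfies $p^2/(1+C\vep)\le f\le p^2$ and
$\Delta f\le(M/\vep)R$. Proposition \ref{p:convex} gives convex $C^2$-smooth
functions $G_n$ with
\begin{gather*}
|G_0-f|\le\vep(1+R),\qquad\Delta G_0\le(3KM/\vep)R,\\
|G_n-R|\le(1+R)/n,\qquad\Delta G_n\le3KMR\qquad(n\ge1).
\end{gather*}
After symmetrizing we may assume that they are even. The series
$G=G_0+\vep\sum_{n\ge1}2^{-n}G_n$ converges with its first two derivatives
uniformly on bounded sets. So $G$ is $C^2$-smooth and
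$\Delta G\le(C/\vep)R$. It is uniformly convex, because
$\Delta G\ge\vep2^{-n}\Delta G_n$ for each $n\geq1$ and $G_n\to R$ uniformly
on bounded sets.

The function $\psi=G-G(0)$ satisfies $|\psi-p^2|\le C\vep(1+R)$. Being
convex, it is Lipschitz on each ball with a constant independent of $\vep$.
By Lemma \ref{l:mink} the Minkowski functional $q$ of $\{\psi\le1\}$ is a
uniformly convex $C^2$-smooth norm, and \eqref{e:mink} bounds $q''$ by
$C/\vep$ on its unit sphere. Finally $|q-p|\le C\vep p$, and we rescale
$\vep$.
\end{proof}

For higher orders of smoothness a shorter argument gives a weaker uniform
estimate. It averages the construction of \cite{ht} over the size of the
absorbing term.

\begin{theorem}\label{t:k}
Let $X$ be a separable reflexive Banach space with an equivalent
$C^k$-smooth norm $|\cdot|$, $2\le k\le\infty$. Then every equivalent norm
$p$ is a limit, uniformly on bounded sets, of $C^k$-smooth norms with modulus
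of smoothness of power type $4/3$.
\end{theorem}

\begin{proof}
Let $\phi=|\cdot|^2$. The conjugate of $\phi$ is differentiable on a dense
subset of $X^*$, so $\phi-\xi$ has a strong minimum at some $y\ne0$ for some
$\xi$. For large $c$ the function $\psi=c\,\Delta\phi(y;\cdot)$ therefore
satisfies the hypotheses of Lemma \ref{l:mink} on a ball where it is
$C^k$-smooth with bounded second derivative. Add to the square of the
resulting norm a form vanishing only at $0$. We get a $C^k$-smooth norm,
denoted by $\|\cdot\|$ in this proof, with
$\Delta\|\cdot\|^2\le C\|\cdot\|^2$. Put $d_j=\dist(\cdot,E_j)$. As in
\cite{ht}, $d_j$ is $C^k$-smooth off $E_j$. Indeed, the Hessian of
$\|\cdot\|^2$ is positive definite on $E_j$, so the nearest point $y_j(x)$ is
$C^{k-1}$-smooth there, and $(d_j^2)'(x)=(\|\cdot\|^2)'(x-y_j(x))$.

Replacing $p^2$ by $p^2\ic n\|\cdot\|^2$, we may assume that $f=p^2$
satisfies $\Delta f\le L\|\cdot\|^2$. Let $U=\{\|x\|<b\}$, where
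$\{p\le2\}\subset\frac14U$. Choose decreasing $Y_j$ as in \eqref{e:tail} for
$E_j\cap2bB_X$ and $\delta_j=4^{-j}$. Convolution in $X/Y_j$ gives convex
$C^\infty$-smooth functions $f_j$ with $\Delta f_j\le L\|\cdot\|^2$ and
$f^{Y_j}-4\delta_j\le f_j\le f^{Y_j}-2\delta_j$. Thus on $U$
\[
f_j+\delta_j\le f_{j+1}\le f\le f_j+2Ld_j^2+6\delta_j .
\]
Given $\vep>0$, take a smooth function $\gamma$ on $[0,b]$ that equals
$2Lt^2$ near $0$, with $0\le\gamma''\le4L$ and $\gamma\le\vep$. Cutting off
$\gamma''$ near $0$ gives smooth functions $\gamma_j$, constant near $0$,
with $0\le\gamma_j''\le4L$ and $7\delta_j\le\gamma_j-\gamma\le9\delta_j$. The
functions $u_j=\gamma_j\circ d_j$ are convex and $C^k$-smooth on $U$, and
they decrease to $0$. Since $\gamma_j'(t)\le4Lt$ and
$\Du d_j\le\Du(d_j^2)/(2d_j)$, we have $\Delta u_j\le C\|\cdot\|^2$ with $C$
independent of $j$.

Fix $j_0$ with $9\delta_{j_0}\le\vep$. Let $\sigma_j$ be independent random
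variables with smooth densities supported in $[0,\delta_j]$. On $U$ put
\[
P_{j,t}=f_j+\sigma_j+tu_j,\qquad g_t=\sup_{j\ge j_0}P_{j,t},\qquad
g=\mathbb E\int_2^3g_t\,dt .
\]
At each $x\in U$ we have $f_j(x)+u_j(x)>f(x)$ for large $j$, while
$P_{j,t}\le f+4u_j$ for $t\in[1,4]$. So the supremum is locally a maximum
over a finite set independent of $(\sigma_j)$ and of $t\in[1,4]$. The
expectation makes this maximum a $C^\infty$-smooth function of its arguments.
Hence $g$ is convex and $C^k$-smooth, and $f\le g\le f+6\vep$.

Fix $(\sigma_j)$, $x\in\frac12U$, $t\in[2,3]$ and $0<a\le1$. Constants below
are independent of these and of $j$. The function $m(t)=g_t(x)$ is convex and
$2\vep$-Lipschitz on $[1,4]$. Let $m(t)=P_{i,t}(x)$, and put
$\beta_j=m(t)-P_{j,t}(x)$ and $s_j=|u_j(x)-u_i(x)|$. Testing $m(t\pm a)$ with
the indices $i$ and $j$ gives $as_j\le\beta_j+2\Delta m(t;a)$.

Each of $u_j-u_i$ and $f_j+\sigma_j-f_i-\sigma_i$ has constant sign on $U$,
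is bounded, and has a Lipschitz derivative. For such a function $w$ we have
$\|w'(x)\|^2\le C|w(x)|$. Their absolute values at $x$ are at most
$\beta_j+3s_j$. Therefore
\[
\|P_{j,t}'(x)-P_{i,t}'(x)\|^2\le C(\beta_j+\Delta m(t;a))/a .
\]
By the inequality of arithmetic and geometric means, for $\|h\|<b/2$ and all
$j$,
\[
P_{j,t}(x+h)\le m(t)+P_{i,t}'(x)h+\Delta m(t;a)+C\|h\|^2/a .
\]
So $\Delta g_t(x;h)\le\Delta m(t;a)+C\|h\|^2/a$. Since
$\int_2^3\Delta m(t;a)\,dt\le Ca^2$, the choice $a=\|h\|^{2/3}$ gives
$\Delta g(x;h)\le C\|h\|^{4/3}$ for small $h$. It remains to apply Lemma
\ref{l:mink} to $\frac12(g(x)+g(-x))-g(0)$.
\end{proof}

Theorem \ref{t:main} covers every separable space in which its conclusion
can hold.

\begin{corollary}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is reflexive and has an equivalent twice Fr\'echet differentiable
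norm.
\item $X$ has an equivalent $C^2$-smooth norm and contains no copy of $c_0$.
\item $X$ has an equivalent uniformly convex $C^2$-smooth norm.
\item The uniformly convex $C^2$-smooth norms whose second derivative is
bounded on the sphere are dense among the equivalent norms.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{t:main} gives (1)$\Rightarrow$(4), and
(4)$\Rightarrow$(3)$\Rightarrow$(2) is clear. By \cite{fwz}, a space without
$c_0$ whose norm has a locally Lipschitz derivative is superreflexive. This
gives (2)$\Rightarrow$(1).
\end{proof}

\begin{remark}\label{r:end}
The order $1/\vep$ in Theorem \ref{t:main} is needed already for the maximum
norm on $\R^2$, since $\Delta p((1,1);(t,-t))=t$ for $0<t<1$. Also, the third
derivative cannot be bounded in Proposition \ref{p:convex}, even for
$\ell_2$. Indeed, every uniformly continuous function on the ball of $\ell_2$
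is a uniform limit of differences of convex functions with Lipschitz
derivative, but by \cite{ns} some such function is not a uniform limit of
functions with uniformly continuous second derivative.

We have not decided whether a twice Fr\'echet differentiable norm yields a
$C^2$-smooth one on every non-reflexive separable space, nor whether $4/3$
can be replaced by $2$ in Theorem \ref{t:k} when $k\ge3$.
\end{remark}

\end{document}
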